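\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\ec}{\prec_\exists}
\newcommand{\sn}{\par\smallskip\noindent}

\begin{document}
\title{Extremal valued fields and their maximal immediate extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for an arbitrary elementary class of valued fields, the Ax--Kochen--Ershov Principles for existential closedness and for elementary extensions follow from the case of immediate extensions. Consequently, if extremal fields are existentially closed in their maximal immediate extensions, then the axiom system proposed by Anscombe and Kuhlmann for $\F_q((t))$ is complete and $\F_q((t))$ is decidable. For $\Z$-groups, we show that their conjecture on the extremality of maximal fields is equivalent to the extremality of existentially closed valued fields, and that it implies hypothesis (R4). Finally, we answer their question on additive polynomials over extremal fields of infinite $p$-degree. The decidability of $\F_q((t))$ itself is not settled here.
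\end{abstract}
\maketitle

\section{Introduction}

Let $(K,v)$ be a valued field, with valuation ring $\cO_K$, value group $vK$ and residue field $Kv$. One calls it \textbf{extremal} if for each $f\in K[X_1,\dots,X_n]$ the function $vf$ attains a maximum in $vK\cup\{\infty\}$ on $\cO_K^n$. This is an elementary property. Anscombe and Kuhlmann \cite{AK} asked whether the axioms
\sn
$(T_q)$\quad extremal of characteristic $p$, value group a $\Z$-group, residue field $\F_q$
\sn
are complete. If they are, then $\F_q((t))$ is decidable. This question is Problem~10 in Kuhlmann's survey \cite{K5}, which poses the following separately, as Problem~13:
\sn
(I)\quad Is every extremal field existentially closed in its maximal immediate extensions?
\sn
We will show that a positive answer to (I) settles the former question, and several others with it. The reason is a theorem that holds in all characteristics, with no assumption on value groups or residue fields. We write $\ec$ for ``existentially closed in''. Between valued fields, $\ec$ and $\prec$ refer to the language of valued fields.

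\begin{theorem}\label{main}
Let $\mathbf C$ be an elementary class of valued fields. Assume that each member of $\mathbf C$ is existentially closed in all of its maximal immediate extensions. Take $(K,v)\in\mathbf C$ and any extension $(L,v)$.
\sn
a) If $vK\ec vL$ and $Kv\ec Lv$, then $(K,v)\ec(L,v)$.
\sn
b) If $(L,v)\in\mathbf C$, $vK\prec vL$ and $Kv\prec Lv$, then $(K,v)\prec(L,v)$.
\end{theorem}

The hypothesis is a special case of a), so it is also necessary. The closest earlier result is Kuhlmann's proof of a) and b) for tame fields \cite{K4}. That proof splits an extension into a part without transcendence defect and an immediate part, and needs the intermediate field to be tame again \cite[Lemma~3.7]{K4}. No such lemma is available for extremal fields. Instead of splitting the extension, we enlarge $K$ and $L$ alternately until the extension becomes immediate.

Recall that a field $k$ is \textbf{large} if $k\ec k((t))$. Hypothesis \textbf{(R4)} of \cite{ADF} states that a large field $k$ is existentially closed in every extension with a $k$-rational place. We write $k(t)^h$ for the $t$-adic henselization of $k(t)$.

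\begin{theorem}\label{conseq}
Question {\rm(I)} has a positive answer if and only if the class of extremal fields satisfies assertions a) and b) of Theorem~\ref{main}. In that case the following hold for every field $k$.
\sn
a) $k(t)^h\prec k((t))$.
\sn
b) The theory of extremal fields of equal characteristic with value group a $\Z$-group and residue field elementarily equivalent to $k$ is complete. Hence $k((t))$ is decidable if $k$ is. In particular, $T_q$ is complete and $\F_q((t))$ is decidable.
\sn
c) If $k$ is large, then it satisfies {\rm(R4)}.
\sn
For a given $k$, these three assertions only need {\rm(I)} for the models of the theory in~b).
\end{theorem}

Thus (I) would answer Problems 6, 8, 10 and 14 of \cite{K5}. The earlier conditional decidability results for $\F_q((t))$ concern its existential theory with a constant for $t$. It is decidable under resolution of singularities \cite{DS}, and already under (R4) \cite{ADF}. For (R4) up to a purely inseparable constant extension, see \cite{KK}. Recent announcements on resolution in positive characteristic are reported in \cite{PS}; we make no use of them.

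\medskip
A valued field is \textbf{maximal} if it has no proper immediate extension. It is conjectured in \cite{AK} that a maximal field is extremal if its value group is a $\Z$-group, or if its value group is divisible and its residue field is large. We determine the model theoretic content of the first half of this conjecture.

Fix a field $k$ and a characteristic. Let $\mathbf Z_k$ be the class of valued fields of that characteristic with residue field $k$ and value group a $\Z$-group. An \textbf{extension in $\mathbf Z_k$} is one that preserves the residue field and the least positive value. We call a member \textbf{closed} if it is existentially closed in all of its extensions in $\mathbf Z_k$. Unions of chains stay in $\mathbf Z_k$, so every member has a closed extension.

\begin{theorem}\label{conj}
The following are equivalent:
\begin{itemize}
\item[(i)] every maximal field in $\mathbf Z_k$ is extremal;
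\item[(ii)] every closed field in $\mathbf Z_k$ is extremal;
\item[(iii)] every field in $\mathbf Z_k$ has an extension in $\mathbf Z_k$ that is closed and extremal.
\end{itemize}
If they hold, then every maximal field in $\mathbf Z_k$ is closed. If they hold in equal characteristic and $k$ is large, then $k$ satisfies {\rm(R4)}.
\end{theorem}

So the conjecture is at least as strong as (R4). For finite residue fields we can say exactly how it is related to (I).

\begin{corollary}\label{finite}
For the class $\mathbf Z_{\F_q}$ in characteristic $p$, the following are equivalent:
\begin{itemize}
\item[(a)] every model of $T_q$ is existentially closed in all of its maximal immediate extensions;
\item[(b)] every maximal field in the class is extremal, and every model of $T_q$ is existentially closed in at least one of its maximal immediate extensions;
\item[(c)] the models of $T_q$ are precisely the closed fields of the class.
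\end{itemize}
Each of them implies that $T_q$ is complete and decidable.
\end{corollary}

The implications and equivalences stated so far are unconditional. However, we have not been able to prove (I) or the conjecture, so the decidability of $\F_q((t))$ remains open. In view of Corollary~\ref{finite}, the conjecture alone would give decidability if the following had a positive answer.
\sn
{\bf Open problem:} Does every model of $T_q$ have some maximal immediate extension in which it is existentially closed?

\medskip
A subset $A\subseteq K$ has the \textbf{optimal approximation property} if for every $z\in K$ the set $\{v(z-a)\mid a\in A\}$ has a maximum. By \cite[Theorem~1.9]{AK}, the images of additive polynomials over an extremal field have this property when $[K:K^p]<\infty$. It is asked there whether this fails for infinite $p$-degree. It does not:

\begin{theorem}\label{oap}
Over every extremal field of characteristic $p>0$, the images of all additive polynomials have the optimal approximation property.
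\end{theorem}

We will use the following facts from \cite{AK}.
\begin{itemize}
\item A nontrivially valued extremal field is henselian and defectless, and its value group is divisible or a $\Z$-group. A henselian defectless field with value group $\Z$ is extremal (Theorem~1.1).
\item In the definition of extremality, $\cO_K$ may be replaced by any closed ball (Proposition~3.2).
\item If $(K,v)\ec(L,v)$, $vK=vL$ and $L$ is extremal, then so is $K$ (Proposition~4.5).
\end{itemize}

\section{Amalgamation over maximal fields}

For a valued field $K$, put
\[
\gr K\>=\>\bigoplus_{\gamma\in vK}\{a\mid va\geq\gamma\}/\{a\mid va>\gamma\},
\]
and let $\ini(a)$ be the class of $a\ne0$ in degree $va$. Elements $b_i$ of an extension are \textbf{valuation independent} over $K$ if $v(\sum c_ib_i)=\min v(c_ib_i)$ for all $c_i\in K$. Equivalently, the $\ini(b_i)$ are linearly independent over $\gr K$.

Let $M$ be maximal. Then every valuation independent family in a finite dimensional $M$-subspace of an extension can be completed to a valuation independent basis of that subspace; see \cite{B} and \cite[Proposition~12.1]{HHM}. The next lemma is a graded form of the amalgamation in \cite[Proposition~12.11]{HHM}.

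Take extensions $L$ and $L'$ of $M$, and set
\[
\Gamma=(vL\oplus vL')/\{(\gamma,-\gamma)\mid\gamma\in vM\},\qquad
\cR=\gr L\otimes_{\gr M}\gr L'.
\]
The ring $\cR$ is graded by $\Gamma$, and $\cR_0=Lv\otimes_{Mv}L'v$. Each $\cR_\gamma$ is generated over $\cR_0$ by a unit of the form $\ini(a)\otimes\ini(a')$.

\begin{lemma}\label{tensor}
Assume that $M$ is maximal, $vL/vM$ is torsion free and $Lv|Mv$ is regular. Let $h$ be a homomorphism from $\Gamma$ onto an ordered abelian group $\Delta$ which restricts to order preserving embeddings of $vL$ and $vL'$. Then $L\otimes_ML'$ is a domain. Its quotient field carries a valuation $W$ that extends those of $L$ and $L'$, with value group $\Delta$ and residue field $\Quot(R)$, where
\[
R=\bigoplus_{\gamma\in\ker h}\cR_\gamma .
\]
\end{lemma}

\begin{proof}
We view $vL$ and $vL'$ inside $\Delta$. Write a nonzero $u\in L\otimes_ML'$ as $\sum b_i\otimes c_i$ with the $b_i$ valuation independent over $M$, and put $W(u)=\min(vb_i+vc_i)$.

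Let $u=\sum a_j\otimes a'_j$ be any other representation. Complete the $b_i$ to a valuation independent basis of a space containing the $a_j$, and expand the $a_j$ in it. This gives $W(u)\geq\min(va_j+va'_j)$. So $W(u)$ is the maximum of these minima over all representations. In particular it is well defined, and
\[
W(u+u')\geq\min\{W(u),W(u')\},\qquad W(uu')\geq W(u)+W(u').
\]

Regrade $\cR$ by means of $h$. There is a natural surjection from $\cR$ onto the graded ring of $W$. A nonzero homogeneous element of $\cR$ has the form $\sum\ini(b_i)\otimes\ini(c_i)$ with the $b_i$ valuation independent. By the definition of $W$, its image is nonzero. Hence the surjection is an isomorphism.

By regularity, $\cR_0$ is a domain. The group $\Gamma$ is an extension of $vL/vM$ by $vL'$, so it is torsion free and can be ordered. Comparing top terms with respect to such an ordering shows that $\cR$ is a domain. Therefore $W(uu')=W(u)+W(u')$, and $W$ extends to a valuation of the quotient field.

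Every value is taken by a pure tensor, and pure tensors are units. So every element of value $0$ in the quotient field is a quotient of two elements of value $0$ in $L\otimes_ML'$. This gives the residue field.
\end{proof}

Lemma~\ref{tensor} keeps the two residue fields independent. We now identify one of them with a subfield of the other, by composing $W$ with a suitable place. A perturbation of valuations of this kind also occurs in \cite[Chapter~12]{HHM}.

\begin{proposition}\label{identify}
Let $M$ be a nontrivially valued maximal field. Let $L$ be an extension with $vL/vM$ torsion free and $Lv|Mv$ regular, and let $K$ be an $\aleph_1$-saturated extension with $vM\prec vK$. Take embeddings $\rho:vL\to vK$ over $vM$ and $\sigma:Lv\to Kv$ over $Mv$. Then $L$ and $K$ have a common valued field extension $N$ over $M$ such that:
\sn
1) $\rho$ and $\sigma$ become inclusion maps inside $vN$ and $Nv$;
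\sn
2) $vK\ec vN$ and $Kv\ec Nv$.
\end{proposition}

\begin{proof}
If $vM$ has a least positive element $vt$, put $C=\Z\,vt$. Otherwise put $C=0$. Then $C$ is convex in $vM$ and in $vK$, and hence also in $vL$. On all three fields write $v=w\circ\bar v$, where $w$ is the coarsening belonging to $C$.

Maximality is inherited by both parts of a composition, so $(M,w)$ and $(Mw,\bar v)$ are maximal. The group $wL/wM=vL/vM$ is torsion free. Applying Lemma~\ref{tensor} over $(Mw,\bar v)$ to $Lw$ and an algebraic closure of $Mw$ shows that $Lw|Mw$ is regular.

\smallskip
We first lift $\sigma$ to an embedding $\tau:(Lw,\bar v)\to(Kw,\bar v)$ over $Mw$. If $C=0$, we take $\tau=\sigma$. Otherwise $\cO_{Mw}\subseteq\cO_{Lw}$ is an extension of discrete valuation rings with a common uniformizer and separable residue field extension. Such an extension is formally smooth for the $t$-adic topology \cite[Tag~09E7]{St}. By saturation, $\cO_{Kw}$ is complete. So $\sigma$ lifts successively modulo all powers of $t$, and the limit is a local homomorphism fixing $t$. This is $\tau$.

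\smallskip
Now apply Lemma~\ref{tensor} to $w$, with $L'=K$, $\Delta=wK$, and $h$ induced by $\rho$ and the identity. We obtain a valuation $W$ on $N=\Quot(L\otimes_MK)$ with residue field $\Quot(R)$. Here $\ker h\simeq vL/vM$. Put $k'=Kw$. For $a\in L^\times$ choose $a'\in K$ with $va'=\rho(va)$, and let $X_a\in R^\times$ be the residue of $a/a'$.

Since $Lw|Mw$ is separable, $Lw$ is a directed union of smooth $Mw$-algebras. Hence every finite set $F\subset R$ lies in a Laurent polynomial ring
\[
R_F=(B\otimes_{Mw}k')[X_{a_1}^{\pm1},\dots,X_{a_n}^{\pm1}]\>\subseteq\>R,
\]
where $B\subseteq Lw$ is smooth over $Mw$ and $va_1,\dots,va_n$ are $\Z$-linearly independent modulo $vM$. Define $\xi_F:R_F\to k'$ by $\tau\otimes\mathrm{id}$ and $X_{a_i}\mapsto1$.

If $X_a\in R_F$, then $va\equiv\sum m_iva_i$ modulo $vM$ for some integers $m_i$. It follows that $X_a=(b\otimes c)\prod X_{a_i}^{m_i}$ with $\bar vb=\bar vc=0$. Thus $\xi_F(X_a)=\tau(b)c$ is a unit for $\bar v$.

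The ring $R_F$ is a smooth domain over $k'$, and $\xi_F$ is a rational point of it. A regular system of parameters at this point yields a $k'$-rational place $P_F$ of $\Quot(R_F)$ which extends $\xi_F$. Choose an ultrafilter $U$ on the set of all $F$ that contains each set $\{F\mid F\supseteq F_0\}$. The field $\Quot(R)$ embeds in the ultraproduct of the fields $\Quot(R_F)$. So the $P_F$ induce a place $P$ of $\Quot(R)$ with values in the ultrapower $k'^U$. It is the identity on $k'$, it agrees with $\tau$ on $Lw$, and it sends each $X_a$ to a unit for $\bar v^U$.

We define $v$ on $N$ as the composition of $W$, $P$ and $\bar v^U$. It extends the given valuations of $L$ and $K$, and 1) holds by the properties of $P$ just listed. Moreover $Nv$ embeds over $Kv$ in $(Kv)^U$, so $Kv\ec Nv$.

\smallskip
It remains to show that $vK\ec vN$. Let $D$ be the convex subgroup of $vN$ belonging to $W$. Then $vN=vK+D$ and $vK\cap D=C$. Take finitely many elements $\gamma_i+\delta_i$ of $vN$, with $\delta_i\in D$ and $\gamma_i\in vK$, where either $\gamma_i=0$ or $\gamma_i\notin C$. Let $D_0$ be generated by $C$ and the $\delta_i$. It suffices to find a retraction $vK+D_0\to vK$ that preserves the signs of these elements.

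If $C\ne0$, then $vt$ is the least positive element of $D$. So $D$ embeds in a $\Z$-group with least positive element $vt$, whence $C\ec D$. This gives a retraction $D_0\to C$ preserving the signs of the $\delta_i$. Together with the identity of $vK$, it does what we want.

If $C=0$, choose a homomorphism $D_0\to\Z$ preserving the signs of the $\delta_i$, and compose it with $1\mapsto\varepsilon$ for some positive $\varepsilon\in vK$. Since $vK$ has no least positive element, we can take $\varepsilon$ so small that the image of each $\delta_i$ is smaller in absolute value than every nonzero $\gamma_j$. Again we obtain the required retraction.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{conseq}}

\noindent{\bf Proof of Theorem~\ref{main}:}
If $vK=0$, then $vL=0$ and both assertions are clear. So let $vK\neq0$, and assume that $vK\ec vL$ and $Kv\ec Lv$. We claim that there are an elementary extension $K_1$ of $K$ and a common extension $L_1$ of $K_1$ and $L$ over $K$ such that
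\begin{equation}\label{step}
vL\subseteq vK_1\ec vL_1\quad\text{and}\quad Lv\subseteq K_1v\ec L_1v .
\end{equation}

Take a maximal immediate extension $M$ of $K$. Since $K\ec M$, we can embed $M$ over $K$ in an ultrapower $K^U$. Then $M\subseteq K^U\subseteq L^U$, and
\[
vM=vK\ec vL^U,\qquad Mv=Kv\ec L^Uv .
\]
In particular, $vL^U/vM$ is torsion free and $L^Uv|Mv$ is regular. If $K_1\succ K^U$ is sufficiently saturated, there are embeddings $\rho:vL^U\to vK_1$ over $vM$ and $\sigma:L^Uv\to K_1v$ over $Mv$. Proposition~\ref{identify}, applied to $M$, $L^U$ and $K_1$, gives a field $L_1$ satisfying (\ref{step}). This proves the claim.

The pair $(K_1,L_1)$ satisfies the same hypotheses as $(K,L)$, so we can iterate. We obtain an elementary chain $(K_n)$ and a chain $(L_n)$ with $K_n\subseteq L_n$, $vL_n\subseteq vK_{n+1}$ and $L_nv\subseteq K_{n+1}v$. Let $K_\omega$ and $L_\omega$ be their unions. Then $K\prec K_\omega$, so $K_\omega\in\mathbf C$, and the extension $L_\omega|K_\omega$ is immediate.

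A maximal immediate extension of $L_\omega$ is also one of $K_\omega$. Hence $K_\omega\ec L_\omega$. As $L\subseteq L_\omega$, assertion a) follows.

\smallskip
Under the hypotheses of b), we choose $\rho$ and $\sigma$ in the first step to be elementary embeddings. Then $vL\prec vK_1\prec vK_\omega$, and the same holds for the residue fields. Embed $L_\omega$ over $K_\omega$ in an elementary extension $K'$ of $K_\omega$. We now have
\[
K\subseteq L\subseteq K',\qquad K\prec K',\qquad vL\prec vK',\qquad Lv\prec K'v .
\]
The pair $(L,K')$ again satisfies the hypotheses of b). By iteration we get a chain $K\subseteq L\subseteq K'\subseteq L'\subseteq\cdots$ in which both $K\prec K'\prec\cdots$ and $L\prec L'\prec\cdots$. Its union is an elementary extension of $K$ and of $L$. Therefore $K\prec L$. \qed

\medskip
The following lemma will be used for both Theorem~\ref{conseq} and Theorem~\ref{conj}.

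\begin{lemma}\label{r4}
If $k$ is large and $k((t))$ is closed in $\mathbf Z_k$, then $k$ satisfies {\rm(R4)}.
\end{lemma}

\begin{proof}
Let $F|k$ carry a valuation $u$ that is trivial on $k$ and has residue field $k$. By \cite[Theorem~2.14]{K2}, a valued field has an extension with the same residue field and any prescribed larger value group. So after enlarging $F$ we may assume that $uF$ is divisible.

The trivially valued field $k$ is maximal. Apply Lemma~\ref{tensor} over it to $F$ and $k((t))$, with $\Delta=uF\times\Z$ ordered lexicographically. This yields an extension $N$ of $k((t))$ in $\mathbf Z_k$ which contains $F$. Now $k\ec k((t))\ec N$ gives $k\ec F$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{conseq}:}
The first assertion is Theorem~\ref{main} together with its trivial converse. Now fix $k$, let $\mathbf C$ be the class of models of the theory in b), and assume (I) for the members of $\mathbf C$.

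For every field $\ell$, both $\ell(t)^h$ and $\ell((t))$ are henselian and defectless with value group $\Z$, and hence extremal. So they lie in $\mathbf C$ if $\ell\equiv k$. Theorem~\ref{main}~b) now gives a). Theorem~\ref{main}~a) shows that $k((t))$ is closed, so Lemma~\ref{r4} gives c).

For b), take $K\in\mathbf C$ and put $\ell=Kv$. A finitely generated subfield of $\ell$ is separably generated over the prime field, so it lifts to $K$ by Hensel's Lemma. By compactness, $\ell$ lifts to a subfield of some $K^*\succ K$. Choosing $t\in K$ of least positive value, we get $\ell(t)^h\subseteq K^*$. By Theorem~\ref{main}~b), this extension is elementary, so $K\equiv\ell(t)^h$.

Let $m$ be a common elementary extension of $k$ and $\ell$. By the same theorem, $m(t)^h$ is an elementary extension of both $k(t)^h$ and $\ell(t)^h$. Hence $K\equiv k(t)^h$, and the theory is complete. It is recursively axiomatized relative to the theory of $k$, which gives the assertions on decidability. \qed

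\section{Closed fields, and proof of Theorem~\ref{conj}}

For a tuple $x$ we write $vx=\min_ivx_i$. We need Moret-Bailly's extension of Greenberg's theorem \cite[Theorem~1.2]{MB}, in the following weak form.
\sn
{\it Let $L$ be a henselian field whose completion is separable over $L$. Take $f_1,\dots,f_m\in\cO_L[X_1,\dots,X_n]$ and $\gamma\geq0$. Then there is a nonzero $c\in\cO_L$ with this property: if $x\in\cO_L^n$ and all $f_i(x)\in c\,\cO_L$, then the $f_i$ have a common zero $x'\in\cO_L^n$ with $v(x-x')\geq\gamma$.}
\sn
This applies to extremal fields. Indeed, they are henselian and defectless. So each finite purely inseparable extension has a valuation independent basis, and such a basis stays linearly independent over the completion.

\begin{lemma}\label{nearest}
Let $L$ be extremal with a least positive value $vt$. Let $Z\subseteq L^n$ be the nonempty set of common zeros of polynomials $f_1,\dots,f_m$. Then for every $a\in L^n$, the set $\{v(x-a)\mid x\in Z\}$ has a maximum.
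\end{lemma}

\begin{proof}
We may assume that $a\notin Z$. After an affine change of coordinates and a scaling of the $f_i$, we have $a=0$, $Z\cap\cO_L^n\neq\emptyset$ and $f_i\in\cO_L[X]$. By continuity there is $\gamma$ with $vx<\gamma$ for all $x\in Z$. Choose $c$ as above, and put
\[
S=\{x\in\cO_L^n\mid f_i(x)\in c\,\cO_L\text{ for all }i\}.
\]
Then $vx$ takes the same values on $S$ as on $Z\cap\cO_L^n$.

Let $s=m+n$, and let $u_0,\dots,u_{s-1}$ be the polynomials $f_i(X)/c-Y_i$ and $X_j$. For $(x,y)\in\cO_L^{s}$ put $\mu(x,y)=\min_lvu_l(x,y)$. If $x\notin S$, then $\mu(x,y)<0$. If $x\in S$, then $\mu(x,y)\leq vx$, with equality for $y_i=f_i(x)/c$. So it suffices to show that $\mu$ attains a maximum.

Consider $g=\sum_lt^lu_l^s$. Since $vt$ is the least positive value, the nonzero summands of $g(x,y)$ have distinct values. Hence
\[
s\mu\>\leq\>vg\>\leq\>s\mu+(s-1)vt .
\]
It follows that a point at which $vg$ is maximal also maximizes $\mu$.
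\end{proof}

\begin{lemma}\label{move}
Let $L|M$ be an extension in $\mathbf Z_k$ with $M$ maximal, and take $\delta\in vL\setminus vM$. Then there are an extension $N$ of $L$ in $\mathbf Z_k$ and an embedding of valued fields $\varphi:L\to N$ over $M$ with $\varphi(\delta)>\delta$.
\end{lemma}

\begin{proof}
Denote the smallest nonzero convex subgroup of $vM$ by $\Z$. As $vM$ and $vL$ are $\Z$-groups, $E=vL/vM$ is torsion free and divisible. Order $E$ so that the class $[\delta]$ is positive. On $\Delta=vL\oplus E$, declare $(\gamma,e)$ to be positive in the following three cases:
\begin{itemize}
\item $\gamma>\Z$;
\item $\gamma\in\Z$ and $e>0$;
\item $\gamma\in\Z$, $\gamma>0$ and $e=0$.
\end{itemize}
Then $\Delta$ is a $\Z$-group with the same least positive element as $vL$. The maps $\gamma\mapsto(\gamma,0)$ and $\gamma\mapsto(\gamma,[\gamma])$ are order preserving and agree on $vM$. For $L'=L$ they induce an isomorphism $h:\Gamma\to\Delta$.

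Lemma~\ref{tensor} gives a valuation on $N=\Quot(L\otimes_ML)$ with value group $\Delta$ and residue field $k\otimes_kk=k$. We identify $L$ with the first factor and let $\varphi$ be the embedding of the second. Then $\varphi(\delta)-\delta=(0,[\delta])>0$.
\end{proof}

\begin{proposition}\label{descend}
Let $L|M$ be an extension in $\mathbf Z_k$. If $M$ is maximal and $L$ is closed and extremal, then $M\ec L$ and $M$ is extremal.
\end{proposition}

\begin{proof}
Take $t\in M$ of least positive value. Both fields are henselian, so in both of them we have
\[
vx\geq0\iff\exists y\;\,y^2+y=tx^2,\qquad\quad vx<0\iff\exists y\;(vy\geq0\wedge txy=1).
\]
Hence $M\ec L$ follows once we show that each system of polynomial equations over $M$ with a solution in $L$ has a solution in $M$. Let $Z\subseteq L^n$ be the solution set of such a system, and suppose that $Z\cap M^n=\emptyset$. By Lemma~\ref{nearest}, we can define
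\[
d(a)=\max\{v(x-a)\mid x\in Z\}\in vL\qquad(a\in M^n).
\]

We claim that $d(a)\in vM$. Let $x\in Z$ attain the maximum. If $d(a)\notin vM$, apply Lemma~\ref{move} with $\delta=d(a)$. Then $\varphi(x)$ is a solution of the system in $N$, and $v(\varphi(x)-a)>d(a)$. Since $L$ is closed, such a solution exists already in $L$. This contradiction proves the claim.

We continue as in the ultrametric fixed point theorem of \cite{P}. Put
\[
B(a)=\{b\in M^n\mid v(b-a)\geq d(a)\}.
\]
For $b\in B(a)$ we have $d(b)\geq d(a)$, and thus $B(b)\subseteq B(a)$. As $M$ is maximal, every chain of balls in $M^n$ has nonempty intersection. By Zorn's Lemma, some $B(a)$ is minimal among the balls of this form.

Choose $x\in Z$ with $v(x-a)=d(a)$. Since $d(a)\in vM$ and $Lv=Mv$, there is $b\in M^n$ with $v(x-b)>d(a)$. Then $b\in B(a)$ and $d(b)>d(a)$, so $B(b)$ is properly contained in $B(a)$. This contradicts minimality, and $M\ec L$ is proved.

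Finally, take $f\in M[X_1,\dots,X_n]$, and let $\gamma$ be the maximum of $vf$ on $\cO_L^n$. The argument for the claim shows that $\gamma\in vM\cup\{\infty\}$. As $M\ec L$, the value $\gamma$ is attained on $\cO_M^n$. So $M$ is extremal.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{conj}:}
Assume (i), and let $L$ be closed. Then $L$ is existentially closed in a maximal immediate extension, which is extremal and has the same value group. So $L$ is extremal, and (ii) holds. Assertion (ii) implies (iii) because closed extensions exist.

Assume (iii). Take a maximal field $M\in\mathbf Z_k$ and any extension $L'$ of $M$ in $\mathbf Z_k$. Choose a closed and extremal extension $L$ of $L'$. By Proposition~\ref{descend}, $M$ is extremal and $M\ec L$, whence $M\ec L'$. This proves (i), and also that $M$ is closed. Since $k((t))$ is maximal, the last assertion follows from Lemma~\ref{r4}. \qed

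\medskip
\noindent{\bf Proof of Corollary~\ref{finite}:}
Assume (a). By Theorem~\ref{main}, all models of $T_q$ are closed. Take any $L$ in the class and $t\in L$ of least positive value. The henselization of $L$ is an extension in the class of $\F_q(t)^h$, which is a model of $T_q$. Hence $L$ embeds in an ultrapower of $\F_q(t)^h$, with $t$ fixed. This ultrapower is a model of $T_q$, so it is closed and extremal. Thus condition (iii) of Theorem~\ref{conj} holds. Therefore (ii) holds, and we obtain (c).

By Theorem~\ref{conj}, (c) implies (b).

Assume (b), and let $K$ be a model of $T_q$. Choose a maximal immediate extension $M$ with $K\ec M$, and embed it over $K$ in an ultrapower $K^U$. Let $M'$ be any maximal immediate extension of $K$. Then $M\subseteq K^U\subseteq M'^U$. The residue field is finite, so $M'^U|M$ is an extension in the class. By Theorem~\ref{conj}, $M$ is closed. Hence $K\ec M\ec M'^U$, which gives $K\ec M'$. This proves (a).

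The final assertion follows from (a) by Theorem~\ref{conseq}~b). \qed

\section{Additive polynomials in arbitrary $p$-degree}

The proof in \cite{AK} uses a valuation independent basis of $K$ over $K^{p^\nu}$ to bring all summands of an additive polynomial to the same degree. We keep the degrees distinct and use extremality to control the leading form. The first step is the degree reduction familiar from \cite{DK}.

\medskip
\noindent{\bf Proof of Theorem~\ref{oap}:}
The case of a trivial valuation is clear, and perfect fields are covered by \cite[Theorem~1.9]{AK}. So assume that $v$ is nontrivial, and choose $b\in K\setminus K^p$.

Let $A\ne0$ be the image of an additive polynomial. Write $A=f(K^n)$, where $f=\sum g_i(X_i)$ with nonzero additive $g_i$ and $\sum\deg g_i$ minimal. Let $b_iX_i^{q_i}$ be the leading term of $g_i$, and put $P=\sum b_iX_i^{q_i}$.

The polynomial $P$ has no nonzero root $a\in K^n$. Otherwise, choose $j$ with $a_j\ne0$ and $q_j$ as large as possible. Substitute $a_jX_j$ for $X_j$, and $X_i+a_iX_j^{q_j/q_i}$ for $X_i$ whenever $i\neq j$ and $a_i\ne0$. This substitution is bijective on $K^n$. It lowers the degree in $X_j$, since the new coefficient of $X_j^{q_j}$ is $P(a)=0$, and it leaves the other $g_i$ unchanged. This contradicts minimality.

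\smallskip
For $x\neq0$ put $\mu(x)=\min_iq_ivx_i$. We claim that there is $\beta\in vK$ such that
\begin{equation}\label{aniso}
vP(x)\>\leq\>\beta+\mu(x)\qquad\text{for all }x\neq0 .
\end{equation}
Let $q=\max q_i$. Replacing each $x_i$ by $s^{q/q_i}x_i$ adds $q\,vs$ to both $vP(x)$ and $\mu(x)$. Since $vK$ is divisible or a $\Z$-group, there is a fixed nonzero $c\in\cO_K$ such that every $x\neq0$ can be rescaled in this way to satisfy $0\leq\mu(x)\leq vc$. Then $x\in\cO_K^n$, and $c/x_j\in\cO_K$ for some $j$. The polynomial
\[
h_j=P(X)^p-b\,(X_jY-c)^p
\]
has no zero in $K^{n+1}$, because $b\notin K^p$ and $P$ has no nonzero root. By extremality, $vh_j$ is bounded above on $\cO_K^{n+1}$ by an element of $vK$. As $h_j(x,c/x_j)=P(x)^p$, this proves (\ref{aniso}).

\smallskip
Now take $z\in K^\times$; for $z=0$ there is nothing to prove. There is $\beta'\in vK$ such that, whenever $\mu(x)\leq0$,
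\[
v\bigl(f(x)-P(x)\bigr)\>\geq\>\beta'+\mu(x)/p
\]
in the divisible hull of $vK$. Suppose that $\mu(x)<2\min\{0,\,\beta'-\beta,\,vz-\beta\}$. Then (\ref{aniso}) gives
\[
v(f(x)-z)\>=\>vP(x)\><\>vz\>=\>v(f(0)-z).
\]
All remaining $x$ lie in $B^n$ for one closed ball $B$ around $0$. By extremality, $v(f(x)-z)$ attains a maximum on $B^n$, and this is its maximum on $K^n$. \qed

\end{document}
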